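\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}[section]
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}
\newcommand{\PEC}{\textsc{Parameterized Equal Clustering}}

\title{An Approximate Kernelization Scheme for Same-Size Clustering}
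\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-median clustering into clusters of equal size, parameterized by the cost $B$ of the clustering. Bandyapadhyay, Fomin, Golovach, Purohit and Simonov gave a polynomial $2$-approximate kernel for this problem and asked whether it has a polynomial size approximate kernelization scheme. We show that it does. For every fixed integer $p\ge0$ and every $\eps>0$, the problem in the $\ell_p$-norm has a $(1+\eps)$-approximate kernel of size $B^{2^{\Oh(1/\eps)}}$. We also prove that the degree of the polynomial must grow as $\eps$ decreases: it is $\Omega(\eps^{-1/3})$ unless \collapse.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Lossy kernelization}, introduced by Lokshtanov, Panolan, Ramanujan and Saurabh~\cite{LPRS}, measures how far an optimization problem can be compressed when a small loss in quality is acceptable. An $\alpha$-approximate kernel shrinks an instance to a size bounded in terms of a parameter, so that $c$-approximate solutions of the small instance lift to $\alpha c$-approximate solutions of the original. A problem has a \emph{polynomial size approximate kernelization scheme} (PSAKS) if it has a $(1+\eps)$-approximate kernel of polynomial size for every $\eps>0$. The scheme is \emph{efficient} if the degree of the polynomial does not depend on $\eps$.

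Bandyapadhyay, Fomin, Golovach, Purohit and Simonov~\cite{BFGPS} brought this framework to clustering. Fix an integer $p\ge0$. Let $\|\cdot\|_p$ be the $\ell_p$-norm, where $\|x\|_0$ counts the nonzero coordinates of $x$. The cost of a multiset $Z\subseteq\Z^d$ is
\[
\cost_p(Z)=\min_{c\in\R^d}\sum_{x\in Z}\|x-c\|_p .
\]
An \emph{equal $k$-clustering} of a multiset is a partition into $k$ parts of the same size. Its cost is the sum of the costs of the parts.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\PEC\\[2pt]
\emph{Input:} A multiset $\bfX$ of $n$ points of $\Z^d$, a divisor $k$ of $n$, and an integer $B\ge0$.\\
\emph{Task:} Find an equal $k$-clustering $\mathcal X$ of $\bfX$ minimizing $\cost_p^B(\mathcal X)$, which is the cost of $\mathcal X$ if that is at most $B$, and is $B+1$ otherwise.}}
\end{center}

The main theorem of~\cite{BFGPS} is a $2$-approximate kernel of size polynomial in $B$. The same paper shows, for $p\in\{0,1\}$, that the problem is \textsf{APX}-hard and has no exact polynomial kernel unless \collapse. It leaves open whether the factor $2$ can be lowered, and in particular the following question.
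\begin{quote}
\emph{Does \PEC{} admit a PSAKS?}
\end{quote}
We are not aware of any earlier improvement of the factor $2$. Our first result answers the question.

\begin{theorem}\label{thm:psaks}
For every fixed integer $p\ge0$ and every $\eps\in(0,1]$, \PEC{} parameterized by $B$ admits a deterministic $(1+\eps)$-approximate kernel of size $(B+2)^{2^{\Oh(1/\eps)}}$.
\end{theorem}

One would next hope for an efficient scheme, of size $f(\eps)\cdot B^{\Oh(1)}$. Lower bounds for exact kernels do not exclude this, since they only force $f$ to be superpolynomial in $1/\eps$. Our second result does exclude it.

\begin{theorem}\label{thm:lower}
For every fixed integer $p\ge0$ there are $c,\eps_0>0$ such that the following holds for every $\eps\in(0,\eps_0)$. Unless \collapse, \PEC{} has no $(1+\eps)$-approximate kernel of size $\Oh(B^{c\eps^{-1/3}})$, even for points from $\{0,1\}^d$.
\end{theorem}

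Thus, for every $p$, the problem has a PSAKS but, under the standard assumption, no efficient PSAKS. We do not determine the exact growth of the degree, which lies between $\Omega(\eps^{-1/3})$ and $2^{\Oh(1/\eps)}$.

\medskip\noindent\textbf{Related work.}
The model for Theorem~\ref{thm:psaks} is the PSAKS for \textsc{Steiner Tree} in~\cite{LPRS}. It rests on the decomposition of Steiner trees into small components by Borchers and Du~\cite{BD}, and we adapt their layering idea to weighted flows. We also use a sampling guarantee of the kind that Carmel and Krauthgamer~\cite{CK1,CK2} call relative cost-difference approximation. They obtain dimension-free samples for the $1$-mean problem in Hilbert space, and hence for $1$-median in $\ell_p$ with $1\le p\le2$. We extend their Hilbert space argument to $p$-th powers of $\ell_p$-distances for all $p$.

Lower bounds on the degree of exact kernels were developed by Dell and van Melkebeek~\cite{DvM} and, for hypergraph matching, by Dell and Marx~\cite{DM}. Compositions with a gap were used in~\cite{LPRS} to rule out polynomial lossy kernels altogether. The proof of Theorem~\ref{thm:lower} goes through a gap version of the Dell--Marx bound, followed by the reduction from hypergraph matching to clustering given in~\cite{BFGPS}. Allowing a loss does sometimes make the degree of a kernel uniform, as Sharma and W{\l}odarczyk~\cite{SW} show for treewidth deletion.

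\medskip\noindent\textbf{Our approach.}
Let $s=n/k$, and call a group of $s$ identical points a \emph{block}. If the optimum is at most $B$, then few points lie outside blocks, but the number of blocks is unbounded. The kernel of~\cite{BFGPS} turns every block into a cluster, and this is where it loses the factor $2$. We instead mark polynomially many blocks that a solution may split.

We view a solution as a flow on a forest, in which blocks and medians act as Steiner vertices. First we modify the flow so that no block sends nearly half of its points to one cluster. The forest can then be cut cheaply into pieces with a constant number of Steiner vertices. A piece may still be attached to many input points, and we replace these by a sample of constant size. This leaves polynomially many possible pieces. For each of them we mark a representative family of good choices of blocks.

For the lower bound we must combine many instances so that a near-optimal solution cannot profit from mixing them. We build a binary code of polynomial length with the following property: for each codeword, the coordinates split into groups of twelve, each of which distinguishes that codeword from all others. An assignment tester forces a solution to commit to a codeword, and the groups then block the hyperedges of all other instances.

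\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. We prove Theorem~\ref{thm:psaks} in Section~\ref{sec:kernel} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Lossy kernels.}
We write $\opt(\bfX,k)$ for the minimum cost of an equal $k$-clustering, and $\opt(\bfX,k,B)$ for the minimum of $\cost_p^B$. An \emph{$\alpha$-approximate kernel} of size $g$ consists of two polynomial time algorithms. The \emph{reduction algorithm} maps $(\bfX,k,B)$ to an instance $(\bfX',k',B')$ whose encoding length plus $B'$ is at most $g(B)$. The \emph{lifting algorithm} receives both instances and an equal $k'$-clustering $\mathcal X'$ of $\bfX'$. It returns an equal $k$-clustering $\mathcal X$ of $\bfX$ with
\begin{equation}\label{eq:lossy}
\frac{\cost_p^B(\mathcal X)}{\opt(\bfX,k,B)}\le\alpha\cdot\frac{\cost_p^{B'}(\mathcal X')}{\opt(\bfX',k',B')},
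\end{equation}
where $0/0$ is read as $1$. If an instance can be solved optimally in polynomial time, the reduction algorithm may output any instance of constant size.

\paragraph{Vectors and clusters.}
Throughout, $p$ is fixed, $q=\max\{p,1\}$, and hidden constants may depend on $p$. We write $D(x,y)=\|x-y\|_p$. This is a metric, and distinct integer points are at distance at least $1$. With the convention $|0|^0=0$ we have $D(x,y)^q=\sum_j|x[j]-y[j]|^p$. The distinct vectors occurring in a multiset are its \emph{locations}. A cluster is \emph{pure} if it has one location.

\begin{observation}\label{obs:pairs}
The cost of a cluster is at least $\sum D(x,y)$, summed over any family of disjoint pairs $\{x,y\}$ of its points. A cluster with $j\ge2$ locations has cost at least $j/2$.
\end{observation}

\begin{proof}
Both statements follow from $D(x,y)\le D(x,c)+D(y,c)$. For the second, order the locations cyclically and sum over the $j$ consecutive pairs.
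\end{proof}

\paragraph{Blocks and terminals.}
Let $s=n/k$. We group the copies of each location into as many disjoint \emph{blocks} of $s$ points as possible. The leftover points form the multiset $R$. Its locations are the \emph{terminals}, and $T$ is the set of terminals. In distances, a block stands for its location. For a set $F$ of blocks, $\bfX[F]$ consists of $R$ and the points of the blocks in $F$. The cluster size is always $s$, so we abbreviate $\opt(\bfX[F],|\bfX[F]|/s)$ to $\opt(\bfX[F])$ and $\opt(\bfX,k)$ to $\opt$.

\begin{observation}\label{obs:few}
If $R=\emptyset$ then $\opt=0$, and otherwise $\opt\ge1$. If $\opt\le B$, then an optimal clustering has at most $B$ impure clusters. Up to exchanging identical points, their union is $\bfX[F]$ for a set $F$ of at most $B$ blocks, and $|R|\le sB$.
\end{observation}

\begin{proof}
Every impure cluster costs at least $1$. Deleting pure clusters does not change any multiplicity modulo $s$.
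\end{proof}

Large clusters are handled by the following result, which we use as stated in its source.\footnote{For $p\ge2$ its algorithm solves an assignment problem with irrational weights. The algorithms that we add need no exact arithmetic with irrational numbers.}

\begin{proposition}[{\cite[Lemma 6]{BFGPS}}]\label{prop:large}
If $s\ge4B+1$, then in polynomial time one can either find an equal $k$-clustering of minimum cost or conclude that $\opt>B$.
\end{proposition}

\section{Approximate kernelization scheme}\label{sec:kernel}

In this section $H\ge32$ is an integer and $\eta=1/H$. Subsection~\ref{sec:tech} shows how to mark blocks, and Subsection~\ref{sec:proof1} assembles the kernel.

\subsection{Technical lemmata}\label{sec:tech}

A \emph{network} consists of a set $F$ of blocks, a finite set $C$ of \emph{medians}, each with a position in $\R^d$, and nonnegative integer weights $w(x,c)$ for $x\in T\cup F$ and $c\in C$. The total weight at each block and at each median is $s$. The total weight at a terminal is its multiplicity in $R$. The \emph{edges} are the pairs of positive weight, and the \emph{cost} is $\sum w(x,c)D(x,c)$. A network describes an equal clustering of $\bfX[F]$, and any further blocks can be made pure clusters. So its cost is an upper bound on $\opt(\bfX[F'])$ for every $F'\supseteq F$.

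We use a standard fact about transportation problems with integer supplies and demands, possibly with forbidden pairs. If such a problem is feasible, then it has an optimal solution that is integral and whose support is a forest, namely any optimal vertex of its polytope.

\begin{lemma}\label{lem:forest}
If $1\le\opt\le B$, then there is a network with at most $B$ blocks, at most $B$ medians, and cost at most $\frac{1+2\eta}{1-2\eta}\opt$, such that its edges form a forest and every edge between a block and a median has weight less than $(\frac12-\eta)s$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:few}, the impure clusters of an optimal clustering give a network of cost $\opt$ with at most $B$ blocks and $B$ medians. Keeping the positions and re-solving the transportation problem, we may assume that its edges form a forest $G$. Direct every edge towards its median and regard the weights $w_e$ as a flow. The net outflow is $s$ at each block and $-s$ at each median. Initially all blocks and medians are \emph{active}. Call an arc \emph{wide} if its flow is at least $(\frac12-\eta)s$.

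While there is a directed path of wide arcs from an active block $f$ to an active median $c$, do the following. Replace every arc of the path, of flow $y$ say, by the opposite arc with flow $s-y$, and make $f$ and $c$ inactive. The net outflows of $f$ and $c$ become zero, and all others are unchanged. The process stops because active blocks are used up.

The final flow $y_e$ on an edge $e$ is $w_e$ or $s-w_e$. The second case occurs only if $w_e\ge(\frac12-\eta)s$. Hence $y_e\le\frac{1+2\eta}{1-2\eta}w_e$.

Consider the transportation problem from the terminals and active blocks to the active medians, in which $(x,c)$ is allowed only if there is now a directed path from $x$ to $c$. Decomposing $y$ into paths gives a feasible solution. By the triangle inequality, its cost is at most $\frac{1+2\eta}{1-2\eta}\opt$. Let $w'$ be an optimal integral solution whose support is a forest.

Routing $w'$ along the directed paths gives a flow on $G$ with the same net outflows as $y$. A flow on a forest is determined by its net outflows, so this flow equals $y$. Thus $w'(f,c)$ is at most the flow on every arc of the path from $f$ to $c$. If $f$ is a block, one of these arcs is not wide. So $w'$ defines the required network.
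\end{proof}

Next we cut the forest. A \emph{piece} is a tree $P$ whose nodes are labelled as block nodes or median nodes. Each edge $uv$ has a weight $w(uv)\in\{1,\dots,s\}$. Each node $u$ has a multiset $A_u$ of at most $s$ terminals, its \emph{anchors}. A \emph{placement} $\varphi$ assigns distinct blocks to the block nodes and points of $\R^d$ to the median nodes. Its cost is
\[
\cost_P(\varphi)=\sum_{uv\in E(P)}w(uv)D(\varphi(u),\varphi(v))+\sum_{u\in V(P)}\sum_{a\in A_u}D(\varphi(u),a).
\]
Placements of different pieces are \emph{compatible} if they use pairwise disjoint sets of blocks. Let
\[
b=\big\lceil1+H^2(H+2)e^H/4\big\rceil=2^{\Oh(H)}.
\]

\begin{lemma}\label{lem:pieces}
If $1\le\opt\le B$, then there is a family of pieces with at most $b$ nodes each, and with at most $B$ block nodes and $B$ median nodes in total, such that:
\begin{enumerate}
\item there are compatible placements $\varphi^*_P$ with $\sum_P\cost_P(\varphi_P^*)\le(1+7\eta)\opt$;
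\item for all compatible placements $\varphi_P$ that use only blocks from a set $F'$, we have $\opt(\bfX[F'])\le\sum_P\cost_P(\varphi_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the network of Lemma~\ref{lem:forest}, and let $\Gamma$ be its cost. Root each component of the forest induced by $F\cup C$ arbitrarily. For $u\in F\cup C$, let $w_u$ be the weight of the edge to its parent, with $w_u=0$ for roots. Let $t_u$ be a terminal nearest to $u$, and let $r_u=D(u,t_u)$.

\begin{claim}\label{cl:charge}
$\sum_u(s-2w_u)r_u\le\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:charge}]
The edges from $u$ to terminals and to children have total weight $s-w_u$. We have $r_u\le D(u,t)$ for a terminal $t$, and $r_u\le D(u,v)+r_v$ for a child $v$. Multiply these inequalities by the edge weights and sum over all $u$. Every edge of the network appears once, so $\sum_u(s-w_u)r_u\le\Gamma+\sum_vw_vr_v$.
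\end{proof}

Give the edge from a non-root $u$ to its parent the length $\lambda_u=s/w_u-2$. By Lemma~\ref{lem:forest}, $\lambda_u>4\eta$. Let $\zeta_u$ be the depth of $u$ with respect to these lengths. Choose $\theta\in[0,H)$ uniformly at random. \emph{Cut} the edge from $v$ to its parent $u$ if the interval $(\zeta_u,\zeta_v]$ meets $\theta+H\Z$. This happens with probability at most $\lambda_v/H$. Since $\lambda_vw_v=s-2w_v$, Claim~\ref{cl:charge} lets us fix $\theta$ so that
\begin{equation}\label{eq:cut}
\sum_{v:\text{ the edge above $v$ is cut}}w_vr_v\le\eta\Gamma .
\end{equation}

The pieces are the components that remain. For each edge between a terminal $t$ and a node $u$, we put $w(t,u)$ copies of $t$ into $A_u$. For each cut edge between $v$ and its parent $u$, we put $w_v$ copies of $t_v$ into both $A_u$ and $A_v$. Then $|A_u|\le s$.

Given compatible placements, move the nodes of the network accordingly and keep all weights. The result is again a network. On each cut edge we have $D(\varphi(u),\varphi(v))\le D(\varphi(u),t_v)+D(\varphi(v),t_v)$, which proves (ii). Let $\varphi_P^*$ be given by the original positions. On each cut edge, $D(u,t_v)+D(v,t_v)\le D(u,v)+2r_v$. By~\eqref{eq:cut}, the total cost is at most $(1+2\eta)\Gamma\le(1+7\eta)\opt$, which proves (i).

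It remains to bound the size of a piece $P$. Let $o$ be its top node, and put $z_u=\zeta_u-\zeta_o$ for $u\in V(P)$. Then $0\le z_u<H$. For a node $v\ne o$ with parent $u$, define $\mu_v=w_ve^{-z_u}$. The values $\mu$ of the children of $o$ sum to at most $s$. For $v\ne o$ with parent $u$, the values of the children of $v$ sum to at most
\[
(s-w_v)e^{-z_v}=w_v(1+\lambda_v)e^{-\lambda_v}e^{-z_u}\le\mu_v .
\]
So the values in each generation sum to at most $s$. On the other hand, $\lambda_v<H$ gives $\mu_v\ge se^{-H}/(H+2)$. Each generation therefore has at most $(H+2)e^H$ nodes. There are at most $H/(4\eta)=H^2/4$ generations below $o$, so $|V(P)|\le b$.
\end{proof}

A node may have up to $s$ anchors, which is too many to enumerate. The next lemma replaces them by a sample. Its last step is the argument of~\cite{CK2}.

\begin{lemma}\label{lem:sample}
There is an integer $m=H^{\Oh(1)}$ with the following property. Let $\omega$ be a finitely supported probability distribution on $\R^d$, let $G(x)=\E_{a\sim\omega}D(x,a)^q$, and let $z\in\R^d$. Then there are $a_1,\dots,a_m$ in the support of $\omega$ such that $\widehat G(x)=\frac1m\sum_iD(x,a_i)^q$ satisfies
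\[
\big|(\widehat G(x)-\widehat G(z))-(G(x)-G(z))\big|\le\eta\,(G(x)+G(z))\qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}
Translate so that $z=0$. Put $\nu(x)=\sum_j|x[j]|^p$ and $\tau=\eta/(5\cdot2^q)$.

\begin{claim}\label{cl:hilbert}
There are $K=H^{\Oh(1)}$ and maps $\Phi,\Psi$ from $\R^d$ to a Hilbert space such that, for all $x$ and $a$, we have $\|\Phi(x)\|^2\le\nu(x)$, $\|\Psi(a)\|^2\le K\nu(a)$, and
\[
\big|\nu(x-a)-\nu(x)-\nu(a)-\langle\Phi(x),\Psi(a)\rangle\big|\le\tau(\nu(x)+\nu(a)).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hilbert}]
By taking a direct sum over the coordinates, we may assume $d=1$. Let $g(x,a)=|x-a|^p-|x|^p-|a|^p$. This vanishes if $x=0$ or $a=0$, so we set $\Phi(0)=\Psi(0)=0$ and assume $x,a\ne0$. Let $e_*$ and $e_y$, for $y\in\R$, be orthonormal vectors.

For $p=0$, take $\Phi(x)=(e_*+e_x)/\sqrt2$ and $\Psi(a)=-\sqrt2(e_*+e_a)$. Their inner product is exactly $g(x,a)$.

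For $p\ge1$, let $\theta\in(0,\frac12)$ and $Y=\{\pm(1+\theta)^i: i\in\Z\}$. Let $\bar x$ be $x$ rounded towards zero to an element of $Y$. Define
\[
\Phi(x)=|\bar x|^{p/2}e_{\bar x},\qquad
\Psi(a)=\sum_{y\in Y,\ \theta|a|\le|y|\le|a|/\theta}g(y,a)\,|y|^{-p/2}e_y .
\]
The inner product is $g(\bar x,a)$ if $\theta|a|\le|\bar x|\le|a|/\theta$, and is $0$ otherwise. The mean value theorem gives
\[
|g(x,a)-g(\bar x,a)|=\Oh(\theta)(|x|^p+|a|^p),\qquad
|g(y,a)|=\Oh\big(\min\{|y|,|a|\}\max\{|y|,|a|\}^{p-1}\big).
\]
By the second estimate, $|g(\bar x,a)|=\Oh(\theta)(|x|^p+|a|^p)$ when $|\bar x|$ is outside the range above. So in both cases the error is $\Oh(\theta)(|x|^p+|a|^p)$, and it suffices to take $\theta$ to be a small constant multiple of $\tau$. Finally, $\Psi(a)$ has $\Oh(\theta^{-2})$ terms, each of squared norm $\Oh(\theta^{-3p}|a|^p)$.
\end{proof}

Let $m=\lceil K/\tau^2\rceil$ and $V=G(0)=\E\,\nu(a)$. Draw $a_1,\dots,a_m$ independently from $\omega$, and put $\xi=\frac1m\sum_i\Psi(a_i)-\E\,\Psi(a)$. Then $\E\|\xi\|^2\le KV/m\le\tau^2V$ and $\E\,\widehat G(0)=V$. By Markov's inequality, some outcome satisfies both $\|\xi\|^2\le3\tau^2V$ and $\widehat G(0)\le3V$. For this outcome and every $x$, Claim~\ref{cl:hilbert} bounds the left side of the desired inequality by
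\[
|\langle\Phi(x),\xi\rangle|+\tau(2\nu(x)+4V)\le\tau\sqrt{3\nu(x)V}+\tau(2\nu(x)+4V)\le5\tau(\nu(x)+V).
\]
The triangle inequality gives $\nu(x)\le2^{q-1}(G(x)+V)$. So the last expression is at most $\eta(G(x)+V)$.
\end{proof}

Different pieces must not use the same block. To ensure this we use a weighted form of representative families (see~\cite{book}), whose standard proof we include.

\begin{lemma}\label{lem:rep}
Fix $j$. Given $B$ and a family $\mathcal S$ of $j$-element sets with rational values $\val(S)$, one can compute in polynomial time a subfamily $\mathcal S'$ of at most $(2j(B+1))^j$ sets with the following property. If $S\in\mathcal S$ is disjoint from a set $Y$ with $|Y|\le B$, then some $S'\in\mathcal S'$ is disjoint from $Y$ and has $\val(S')\le\val(S)$.
\end{lemma}

\begin{proof}
For $j=0$ keep $\mathcal S$, which has at most one set. For $j\ge1$, repeatedly pick a set of minimum value among those disjoint from all sets picked so far. Stop after $B+1$ picks, or when no set is available. Keep the picked sets. For each element $x$ of a picked set, recurse on $\{S\setminus\{x\}: x\in S\in\mathcal S\}$ with the inherited values, and keep the returned sets with $x$ added back. The size bound follows by induction.

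If $S$ is disjoint from all picked sets, then $B+1$ disjoint sets of value at most $\val(S)$ were picked, and one of them avoids $Y$. Otherwise $S$ contains an element $x$ of a picked set. Then $x\notin Y$, and the recursive call for $x$ provides $S'$.
\end{proof}

We can now mark the blocks.

\begin{lemma}\label{lem:mark}
Suppose that $B\ge H$, $s\le4B$ and $1\le|R|\le sB$. For fixed $H$, one can compute in time polynomial in $B$ and the input size a set $F^*$ of at most $B^{2^{\Oh(H)}}$ blocks such that, if $\opt\le B$, then $\opt(\bfX[F^*])\le(1+16\eta)\opt$.
\end{lemma}

\begin{proof}
Let $\beta=\eta/(2sB)$. Let $\mathcal W$ be the set of integer powers of $1+\eta$ lying between $1/(q(3B)^{q-1})$ and $2s/\beta^{q-1}$. Then $|\mathcal W|=B^{\Oh(1)}$.

A \emph{template} is defined like a piece with at most $b$ nodes, except for the anchors. In their place, each node $u$ carries either nothing, or a number $W_u\in\mathcal W$ and terminals $a_{u,1},\dots,a_{u,m}$, with $m$ as in Lemma~\ref{lem:sample}. The \emph{value} of a placement of a template is
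\[
\val(\varphi)=\sum_{uv}w(uv)D(\varphi(u),\varphi(v))+\sum_u\frac{W_u}{m}\sum_{i=1}^mD(\varphi(u),a_{u,i})^q ,
\]
where nodes carrying nothing are omitted from the second sum. Since $|T|\le4B^2$, there are $b^{\Oh(b)}B^{\Oh(bm)}=B^{2^{\Oh(H)}}$ templates.

\emph{The algorithm.} Consider a template with $j\ge1$ block nodes. For every set $S$ of $j$ blocks, compute a rational number $\val(S)$ within $\beta$ of the minimum value of a placement that uses exactly the blocks in $S$. To do so, try all $j!$ assignments of blocks to block nodes and optimize the positions of the medians.
\begin{itemize}
\item For $p\ge1$ the value is a convex function of these positions. They can be confined to a box containing $\bfX$, because projecting onto a box increases no distance. So the ellipsoid method applies~\cite{GLS}.
\item For $p=0$ the value is a sum over coordinates. In each coordinate it suffices to try, for each median, the entries that occur in $\bfX$.
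\end{itemize}
Apply Lemma~\ref{lem:rep} to these sets and values, and mark all blocks in the sets kept. Let $F^*$ be the set of blocks marked for some template. The bounds on its size and on the running time follow.

\emph{The template of a piece.} Suppose that $\opt\le B$, and take the pieces and placements $\varphi^*_P$ of Lemma~\ref{lem:pieces}. For $y\ge0$ and $\rho>0$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
y\le\frac{y^q}{q\rho^{q-1}}+\Big(1-\frac1q\Big)\rho ,
\end{equation}
and the right side is at most $\rho$ when $y\le\rho$.

Consider a node $u$ of a piece $P$ with $A_u\neq\emptyset$, and let $z=\varphi_P^*(u)$. For $a\in A_u$ put $\rho_a=D(z,a)+\beta$ and $\gamma_a=1/(q\rho_a^{q-1})$. Let $\gamma=\sum_{a\in A_u}\gamma_a$, and define
\[
G_u(x)=\sum_{a\in A_u}\frac{\gamma_a}{\gamma}D(x,a)^q,\qquad K_u=\Big(1-\frac1q\Big)\sum_{a\in A_u}\rho_a .
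\]
Let $W_u$ be the least power of $1+\eta$ that is at least $\gamma$. Lemma~\ref{lem:pieces}(i) gives $\beta\le\rho_a\le3B$, so $W_u\in\mathcal W$. Apply Lemma~\ref{lem:sample} to $G_u$ and $z$ to obtain $a_{u,1},\dots,a_{u,m}$. Doing this for all such nodes associates a template with $P$.

For a placement $\varphi$ of $P$, let
\[
L_P(\varphi)=\sum_{uv\in E(P)}w(uv)D(\varphi(u),\varphi(v))+\sum_uW_uG_u(\varphi(u)),\qquad K_P=\sum_uK_u .
\]
By~\eqref{eq:amgm} and the remark following it,
\begin{equation}\label{eq:surrogate}
\cost_P(\varphi)\le L_P(\varphi)+K_P,\qquad
L_P(\varphi_P^*)+K_P\le(1+\eta)\big(\cost_P(\varphi_P^*)+|V(P)|s\beta\big).
\end{equation}
By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:compare}
L_P(\varphi)-L_P(\varphi_P^*)\le\val(\varphi)-\val(\varphi_P^*)+\eta\big(L_P(\varphi)+L_P(\varphi_P^*)\big).
\end{equation}

\emph{The exchange.} We replace the placements one piece at a time, keeping them compatible. A piece without block nodes keeps $\varphi_P=\varphi_P^*$. For any other piece $P$, let $Y$ be the set of blocks currently used by the remaining pieces. Then $|Y|\le B$, and $Y$ is disjoint from the blocks of $\varphi_P^*$. By Lemma~\ref{lem:rep}, there is a placement $\varphi_P$ that uses only blocks of $F^*\setminus Y$ and has $\val(\varphi_P)\le\val(\varphi_P^*)+2\beta$. Now~\eqref{eq:compare} gives $L_P(\varphi_P)\le\frac{1+\eta}{1-\eta}L_P(\varphi_P^*)+3\beta$, and~\eqref{eq:surrogate} gives
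\[
\cost_P(\varphi_P)\le\frac{(1+\eta)^2}{1-\eta}\big(\cost_P(\varphi_P^*)+|V(P)|s\beta\big)+3\beta .
\]
The pieces have at most $2B$ nodes in total, and $\opt\ge1$. Summing over the pieces and using Lemma~\ref{lem:pieces}, we get
\[
\opt(\bfX[F^*])\le(1+4\eta)\big((1+7\eta)\opt+\eta\big)+3\eta\le(1+16\eta)\opt .\qedhere
\]
\end{proof}

Finally we reduce the dimension and the entries. This is a variant of~\cite[Lemma 7]{BFGPS}.

\begin{lemma}\label{lem:dim}
Given $N$ points of $\Z^d$ and $B\ge1$, one can map them, in time polynomial in $B$ and the input size, to points of dimension $NB^q+B+1$ with entries of absolute value at most $N(B+1)$, so that $\cost_p^B$ is preserved for every partition.
\end{lemma}

\begin{proof}
Join two points if their distance is at most $B$. Adjacent points differ in at most $B^q$ coordinates, so each connected component is nonconstant in at most $NB^q$ coordinates. In each component separately, delete the constant coordinates and pad with zeros to $NB^q$ coordinates. If $p\ge1$, translate one point of the component to the origin, so that all entries have absolute value at most $NB$. If $p=0$, rename the entries in each coordinate injectively by $1,\dots,N$. Finally, append to the points of the $i$-th component $B+1$ coordinates equal to $i(B+1)$.

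A cluster inside one component keeps its cost. By Observation~\ref{obs:pairs}, a cluster meeting two components costs more than $B$ both before and after the map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:psaks}}\label{sec:proof1}

Let $H=\lceil32/\eps\rceil$. If the encoding of the instance is shorter than $B$, we output it unchanged. So we may assume that $B$ is at most the input size.

Several cases can be solved optimally. If $R=\emptyset$, the blocks form a clustering of cost $0$. If $|R|>sB$, then $\opt>B$ by Observation~\ref{obs:few}, and every equal clustering minimizes $\cost_p^B$. If $s\ge4B+1$, we use Proposition~\ref{prop:large}.

Suppose next that $s\le4B$ and $B<H$, so that $s$ and $B$ are bounded by constants. We enumerate all families of at most $B$ disjoint clusters of diameter at most $B$ whose complement splits into pure clusters. After the normalization in the proof of Lemma~\ref{lem:dim}, each such cluster is one of finitely many configurations. So the order among the candidate costs and $B$ can be read from a finite table depending only on $p$ and $H$. This case is therefore also solved optimally.

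In the remaining case Lemma~\ref{lem:mark} applies. Let $\bfX'$ be obtained from $\bfX[F^*]$ by Lemma~\ref{lem:dim}, and let $k'=|\bfX'|/s$. The reduction algorithm outputs $(\bfX',k',B)$. Since $|\bfX'|\le s(B+|F^*|)$, this instance has size $B^{2^{\Oh(1/\eps)}}$. The lifting algorithm transfers a clustering of $\bfX'$ to $\bfX[F^*]$ and adds every unmarked block as a pure cluster. This preserves $\cost_p^B$. Both optima are positive because $R\ne\emptyset$. So to obtain~\eqref{eq:lossy}, it suffices to show that
\[
\opt(\bfX',k',B)\le(1+\eps)\,\opt(\bfX,k,B).
\]
If $\opt>B$, this holds because the left side is at most $B+1=\opt(\bfX,k,B)$. Suppose that $\opt\le B$. Replacing a cost larger than $B$ by $B+1$ increases it by a factor of at most $1+1/B\le1+\eta$. Hence
\[
\opt(\bfX',k',B)\le(1+\eta)\,\opt(\bfX[F^*])\le(1+\eta)(1+16\eta)\opt\le(1+\eps)\,\opt(\bfX,k,B).
\]
Randomness was used only to prove that certain objects exist, so both algorithms are deterministic.\qed

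\section{Kernelization lower bound}\label{sec:lower}

We use four known results. The first is the complementary witness lemma.

\begin{proposition}[\cite{DvM}]\label{prop:dvm}
Let $t(\sigma)\ge1$ be polynomially bounded. A polynomial time player holds $t(\sigma)$ Boolean formulas of length $\sigma$ and interacts with a computationally unbounded player who has no input. Suppose that the first player can always decide whether some formula is satisfiable while sending $\Oh(t(\sigma)\log t(\sigma))$ bits. Then \collapse.
\end{proposition}

\begin{proposition}[\cite{Petrank}]\label{prop:3dm}
There are $\gamma_0>0$ and a polynomial time reduction from \textsc{Satisfiability} to \textsc{3-Dimensional Matching} with the following property. Let $\nu$ be the size of each of the three parts of the output. If the formula is satisfiable, there is a perfect matching. Otherwise every matching has at most $(1-\gamma_0)\nu$ triples.
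\end{proposition}

\begin{proposition}[Assignment testers; \cite{Dinur,GM}, see also \cite{BGHSV,DR}]\label{prop:tester}
There are constants $q_0$ and $\kappa>0$ and a polynomial time algorithm with the following behavior. Given a satisfiable circuit with $\ell$ input variables, it outputs a nonempty list of constraints over these and auxiliary Boolean variables, each on at most $q_0$ variables. Every accepted input extends to an assignment satisfying all constraints. If an assignment violates at most a $\delta$ fraction of the constraints, then its input part is within Hamming distance $\delta\ell/\kappa$ of an accepted input.
\end{proposition}

\begin{proposition}[Expanders; see \cite{Dinur,PY}]\label{prop:exp}
There is a constant $d_0$ such that, on any given vertex set, one can construct in polynomial time a loopless multigraph of maximum degree at most $d_0$ in which every set $S$ of at most half the vertices has at least $|S|$ outgoing edges.
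\end{proposition}

\subsection{A gap composition for hypergraph matching}

Our starting point is a code whose words can be recognized locally.

\begin{lemma}\label{lem:code}
Let $a\ge2$, $m=a!$ and $\ell=6\cdot2^aa^{3a}=m^{\Oh(1)}$. In time $m^{\Oh(1)}$ one can construct words $c_1,\dots,c_m\in\{0,1\}^\ell$ and partitions $M_1,\dots,M_m$ of the coordinates into sets of size $12$, such that for all $i\ne j$ and $e\in M_i$, the words $c_i$ and $c_j$ differ somewhere on $e$.
\end{lemma}

\begin{proof}
Index the words by the vectors $u\in\Z^a$ that are permutations of $(0,\dots,a-1)$. These vectors have equal Euclidean length. So $0\le\langle u,v\rangle\le\langle u,u\rangle<Q:=a^3$, and $\langle u,v\rangle=\langle u,u\rangle$ only if $u=v$. For $x\in\Z_Q^a$ and $l\in\{1,2,3\}$, let $\delta_l(u,x)$ be the $l$-th digit in base $a$ of $\langle u,x\rangle\bmod Q$.

The coordinates are the tuples $(g,l,x,y)$ with $g\in\{0,1\}$, $l\in\{1,2,3\}$, $x\in\Z_Q^a$ and $y\in\{0,1\}^a$. The positions of $y$ are numbered from $0$. Define
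\[
c_u[g,l,x,y]=y[\delta_l(u,x)].
\]
The partition $M_u$ has one set for each $x\in\Z_Q^a$ and $y'\in\{0,1\}^{a-1}$. This set consists of the twelve tuples $(g,l,x+gu,y)$, where $g$ and $l$ are arbitrary and $y$ arises from $y'$ by inserting a bit at position $\delta_l(u,x+gu)$. Each coordinate determines $x$ and $y'$, so these sets form a partition.

Suppose that $c_v$ agrees with $c_u$ on such a set. Fix $g$ and $l$. The two corresponding vectors $y$ differ only at position $\delta_l(u,x+gu)$, and $c_u$ takes different values on them. So does $c_v$, which forces $\delta_l(v,x+gu)=\delta_l(u,x+gu)$. Hence $\langle v,x+gu\rangle\equiv\langle u,x+gu\rangle\pmod Q$ for both values of $g$. Subtracting gives $\langle v,u\rangle\equiv\langle u,u\rangle\pmod Q$, and so $v=u$.
\end{proof}

The lemma amounts to a $12$-uniform hypergraph on $2\ell$ vertices with $\ell^{\Omega(1)}$ induced matchings, each covering half of the vertices. For graphs, the best construction we know with matchings of linear size has $\ell^{\Omega(1/\log\log\ell)}$ matchings~\cite{Fischer}; see~\cite{FHS}. Our proof concatenates two classical constructions: the equal-length vectors used by Behrend and by Ruzsa and Szemer\'edi~\cite{RS}, and the parallel edges of the hypercube.

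The next gadget forces a large matching to choose one codeword. It uses the expander replacement of Papadimitriou and Yannakakis~\cite{PY}.

\begin{lemma}\label{lem:selector}
There are constants $r_0$ and $K$ with the following property. Given $m=a!\geq 2$, $r\ge r_0$ and $\nu\ge1$, one can construct in time polynomial in $m,r,\nu$ an integer $A$ with $\nu\le A\le\nu m^{\Oh(1)}$, an $r$-uniform hypergraph $\mathcal G$, vertex sets $P_1,\dots,P_m$, and a partition $\mathcal M_i$ of each $P_i$ into $A$ sets of size $12$, such that:
\begin{enumerate}
\item if $j\ne i$, then no set of $\mathcal M_j$ is contained in $P_i$;
\item for every $i$, some matching with $24A$ hyperedges covers exactly the vertices outside $P_i$;
\item every matching has $24A-\Delta$ hyperedges for some $\Delta\ge0$, and there is an $i$ such that it covers all but at most $K\Delta$ vertices of $(P_1\cup\dots\cup P_m)\setminus P_i$.
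\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tester} to a circuit that accepts exactly the words $c_1,\dots,c_m$ of Lemma~\ref{lem:code}. Repeat the list of constraints $\nu$ times, and let $\mu$ be its new length. Create $\ell$ \emph{nodes} for each constraint in the list. For each input variable $x$, create $\mu$ \emph{output nodes} $o_{x,1},\dots,o_{x,\mu}$, regarded as always satisfied constraints on $x$. With $A=\mu\ell/12$ there are $24A$ nodes in all. For each variable, place an expander from Proposition~\ref{prop:exp} on the nodes containing it, and orient its edges arbitrarily.

The hypergraph has two vertices $(g,0),(g,1)$ for each expander edge $g$. It has two \emph{ports} $(o,0),(o,1)$ for each output node $o$, and some private vertices for each node. For each node $C$ and each satisfying assignment $\psi$ of its variables, it has a hyperedge consisting of:
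\begin{itemize}
\item for each variable $z$ of $C$, the vertex $(g,\psi(z))$ for each edge $g$ of the expander of $z$ leaving $C$, and the vertex $(g,1-\psi(z))$ for each such edge entering $C$;
\item the port $(C,1-\psi(x))$, if $C$ is an output node for $x$;
\item the private vertices of $C$, whose number is chosen to make the size exactly $r$.
\end{itemize}
With $r_0=q_0d_0+2$, every node has a private vertex. For $e\in M_i$ and $1\le l\le\mu$, put the set $\{(o_{x,l},c_i[x]):x\in e\}$ into $\mathcal M_i$. Let $P_i$ be the union of these sets. Property (i) follows from Lemma~\ref{lem:code}. For (ii), extend $c_i$ to a satisfying assignment and take the corresponding hyperedge of every node.

For (iii), note that a matching uses at most one hyperedge of each node. So exactly $\Delta$ nodes are unused, and each used node assigns values to its variables. Two used nodes that are adjacent in the expander of $z$ agree on $z$, since otherwise their hyperedges would intersect. Give each variable its majority value among the used nodes.

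Let $S_z$ be the set of used nodes that disagree with this value of $z$. At least $|S_z|$ edges of the expander of $z$ leave $S_z$, and they all end in unused nodes. Hence $\sum_z|S_z|\le q_0d_0\Delta$. So, with $K_1=1+q_0d_0$, all but $K_1\Delta$ nodes are used and agree with the majority assignment.

This assignment therefore violates at most a $K_1\Delta/(\ell\mu)$ fraction of the constraints. Its input part thus differs from some $c_i$ in at most $K_1\Delta/(\kappa\mu)$ variables. Consequently, for all but $K_1\Delta+K_1\Delta/\kappa$ output nodes $o_{x,l}$, the port $(o_{x,l},1-c_i[x])$ is covered. Take $K=K_1(1+1/\kappa)$.
\end{proof}

\begin{lemma}\label{lem:compose}
There are constants $\gamma,c_0>0$ such that the following holds for every fixed $h$ with $r=12h+3\ge r_0$. For $\sigma\ge2$, let $m$ be the least factorial with $m\ge\sigma$, so that $m\le\sigma^2$. Given $m^h$ formulas of length $\sigma$, one can construct in polynomial time an $r$-uniform hypergraph on $N\le r^2m^{c_0}$ vertices, with $N\ge m$ divisible by $r$, such that:
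\begin{enumerate}
\item if some formula is satisfiable, then there is a perfect matching;
\item otherwise every matching has at most $(1-\gamma/r)N/r$ hyperedges.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the formulas by $I=(i_1,\dots,i_h)\in\{1,\dots,m\}^h$, and apply Proposition~\ref{prop:3dm} to each. Let $\nu$ be the larger of $m$ and the largest part size that occurs, so that $\nu=m^{\Oh(1)}$. Apply Lemma~\ref{lem:selector} to $m,r,\nu$.

Enlarge each matching instance to parts of size exactly $A$. To do so, take as many disjoint copies as fit, and fill the rest, which is less than half, with isolated triples. We obtain instances $J_I$ on a common ground set $U$ of size $3A$. If formula $I$ is satisfiable, then $J_I$ has a perfect matching. Otherwise its matchings have at most $(1-\gamma_0/2)A$ triples.

The hypergraph consists of $U$, disjoint copies $\mathcal G^1,\dots,\mathcal G^h$ of $\mathcal G$, and the following \emph{test hyperedges}. For every $I$, every triple $\tau$ of $J_I$, and every choice of sets $e_g\in\mathcal M_{i_g}$ in $\mathcal G^g$ for $g=1,\dots,h$, we add the hyperedge $\tau\cup e_1\cup\dots\cup e_h$ with \emph{label} $I$. It has size $r$. By Lemma~\ref{lem:selector}(ii), $\mathcal G$ has $24Ar+12A$ vertices. So $N=r(24h+1)A$, which satisfies the stated bounds.

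Suppose that formula $I$ is satisfiable. In each $\mathcal G^g$, take the matching that leaves exactly $P_{i_g}$ uncovered. Combine the $A$ triples of a perfect matching of $J_I$ with the $A$ sets of each $\mathcal M_{i_g}$ to form $A$ disjoint test hyperedges. Together these give a perfect matching.

Now suppose that no formula is satisfiable, and consider a matching with $N/r-\Delta$ hyperedges. It has $24A-\Delta_g$ hyperedges of $\mathcal G^g$ and $A-\Delta_0$ test hyperedges, where $\Delta_0,\dots,\Delta_h$ are nonnegative and sum to $\Delta$. Let $i_g$ be the index given by Lemma~\ref{lem:selector}(iii) for $\mathcal G^g$, and let $I=(i_1,\dots,i_h)$.

Consider a test hyperedge of the matching with a label other than $I$. By Lemma~\ref{lem:selector}(i), for some $g$ it contains a vertex of $(P_1\cup\dots\cup P_m)\setminus P_{i_g}$ in $\mathcal G^g$. The hyperedges of the $\mathcal G^g$ leave at most $K\Delta$ such vertices uncovered in total. So at least $A-(K+1)\Delta$ test hyperedges have label $I$, and their triples form a matching of $J_I$. Hence $(K+1)\Delta\ge\gamma_0A/2$. Since $N/r\le2rA$, statement (ii) holds with $\gamma=\gamma_0/(4(K+1))$.
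\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the construction of~\cite[Section 4.1]{BFGPS}, with a new analysis that preserves the gap and works for every $p$. Consider an $r$-uniform hypergraph on $N$ vertices, where $r$ divides $N$. Give each vertex $v$ its own group of $2r$ coordinates, one of which is \emph{special}. Let $\mathbf a_v$ be the indicator vector of the group of $v$. For a hyperedge $e$, let $\mathbf b_e$ be the indicator vector of the special coordinates of its vertices.

The multiset $\bfX$ has $r-1$ copies of each $\mathbf a_v$, called \emph{vertex points}, and $r$ copies of each $\mathbf b_e$. We set $k=|\bfX|/r$, so that $s=r$. With $\alpha=(3r-2)^{1/q}$, the distances are
\[
D(\mathbf a_v,\mathbf b_e)=\begin{cases}\alpha&\text{if }v\in e,\\(3r)^{1/q}&\text{if }v\notin e,\end{cases}
\qquad D(\mathbf a_u,\mathbf a_v)=(4r)^{1/q}\quad\text{for }u\ne v.
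\]

\begin{lemma}\label{lem:reduce}
Let $r\ge8q+1$. If the hypergraph has a perfect matching, then $\opt\le N\alpha$. Conversely, from an equal $k$-clustering of cost at most $(1+\eps)N\alpha$ one can compute in polynomial time a matching with at least $(1-36qr^2\eps)N/r$ hyperedges.
\end{lemma}

\begin{proof}
Call a cluster \emph{good} if it consists of $r-1$ copies of some $\mathbf a_v$ and one copy of some $\mathbf b_e$ with $v\in e$. Such a cluster costs exactly $\alpha$. A perfect matching yields $N$ good clusters, with all other clusters pure. This proves the first statement.

For the second, call a cluster \emph{bad} if it is neither good nor pure. Define the \emph{price} of a cluster as $\alpha/(r-1)$ times its number of vertex points. The prices sum to $N\alpha$. For good and pure clusters, the cost equals the price.

\begin{claim}\label{cl:bad}
The cost of a bad cluster with $j$ locations exceeds its price by at least $j\alpha/(18qr)$.
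\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bad}]
We use Observation~\ref{obs:pairs} throughout. Suppose first that the cluster contains $r-1$ copies of some $\mathbf a_v$, so that $j=2$. If the last point is $\mathbf b_e$, then $v\notin e$, and the excess is at least $(3r)^{1/q}-\alpha\ge2\alpha/(3qr)$. If the last point is a vertex point, then the excess is at least
\[
(4/3)^{1/q}\alpha-\frac{r\alpha}{r-1}\ge\frac{\alpha}{4q}-\frac{\alpha}{r-1}\ge\frac{\alpha}{8q}.
\]
Both bounds suffice.

In all other cases, the price is at most two thirds of the cost. This is trivial if there is no vertex point. If there is exactly one, the cost is at least $\alpha$ and the price is $\alpha/(r-1)$. If there are at least two, we can form two disjoint pairs, each consisting of a vertex point and a point at another location. This is possible because no $\mathbf a_v$ occurs more than $r-2$ times. The cost is then at least $2\alpha$, while the price is at most $r\alpha/(r-1)\le4\alpha/3$. So the excess is at least a third of the cost, and hence at least $j/6$. Finally, $\alpha\le3r$.
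\end{proof}

By Claim~\ref{cl:bad}, at most $\Lambda=18qr\eps N$ locations occur in bad clusters. Let $M$ be the set of hyperedges $e$ for which all $r$ copies of $\mathbf b_e$ lie in good clusters. These $r$ clusters belong to the $r$ vertices of $e$, and each vertex has at most one good cluster. So $M$ is a matching.

Consider a vertex $v$ not covered by $M$. If $v$ has no good cluster, then $\mathbf a_v$ occurs in a bad cluster. Otherwise its good cluster contains some $\mathbf b_e$ with $v\in e\notin M$. Another copy of $\mathbf b_e$ then lies in a bad cluster, because a pure cluster would need all $r$ copies. Thus at most $\Lambda+r\Lambda$ vertices are uncovered, and $|M|\ge N/r-2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be the largest integer such that $r=12h+3$ satisfies $36qr^2\eps<\gamma/r$. For sufficiently small $\eps$ we have $h=\Theta(\eps^{-1/3})$ and $r\ge\max\{r_0,8q+1\}$. Suppose that there is a $(1+\eps)$-approximate kernel of size $\Oh(B^{h/c_0})$. We give a protocol as in Proposition~\ref{prop:dvm} for $t=m^h\le\sigma^{2h}$ formulas.

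The first player builds the hypergraph of Lemma~\ref{lem:compose} and the corresponding instance $(\bfX,k,B)$, with $B=6rN\ge2N\alpha$. She runs the reduction algorithm and sends its output. As $r$ is a constant, this takes $\Oh(N^{h/c_0})=\Oh(t)$ bits. The second player returns an optimal solution of the reduced instance. The first player lifts it and computes the matching $M$ from the proof of Lemma~\ref{lem:reduce}. She accepts if and only if $|M|>(1-\gamma/r)N/r$.

If no formula is satisfiable, then no such matching exists and she rejects. If some formula is satisfiable, then $\opt\le N\alpha$. The lifted clustering then has $\cost_p^B\le(1+\eps)N\alpha\le B$, so its true cost obeys the same bound. By Lemma~\ref{lem:reduce} and the choice of $h$, she accepts. Proposition~\ref{prop:dvm} now gives \collapse.
\end{proof}

The same argument extends the exact lower bound of~\cite{BFGPS} from $p\in\{0,1\}$ to all $p$.

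\begin{corollary}
For every fixed integer $p\ge0$, deciding whether $\opt(\bfX,k)\le B$ has no polynomial kernel parameterized by $B$, unless \collapse.
\end{corollary}

\begin{proof}
Choose $\eps$ so small that $h/c_0$ exceeds the degree of the kernel, and use the budget $B=\lceil N\alpha\rceil$. For large $\sigma$ we have $B\le(1+\eps)N\alpha$. By Lemmata~\ref{lem:compose} and~\ref{lem:reduce}, $\opt\le B$ holds exactly when some formula is satisfiable. The first player sends the kernel and the second player decides it.
\end{proof}

\section{Conclusion}\label{sec:concl}

\PEC{} has a PSAKS in every $\ell_p$-norm with integer $p\ge0$, and it has no efficient PSAKS unless \collapse. The main remaining question is the growth of the degree. The exponential in our upper bound comes only from the size of the pieces in Lemma~\ref{lem:pieces}. Is there a scheme of size $f(\eps)\cdot B^{(1/\eps)^{\Oh(1)}}$? The question from~\cite{BFGPS} about means in place of medians also remains open, since Lemmata~\ref{lem:forest} and~\ref{lem:pieces} use the triangle inequality. Finally, Lemma~\ref{lem:compose} is not specific to clustering, and it may rule out efficient schemes for other problems.

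\end{document}
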